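\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\title{Symmetric Chern-Simons theory with finitely many auxiliary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a local, manifestly Lorentz covariant action for non-Abelian
Chern-Simons theory which has only first class constraints and finitely many
auxiliary fields, namely a Lie algebra-valued scalar and a null vector.
Its Batalin-Vilkovisky quantization reproduces the Green functions of the
ordinary theory at every loop order. We also show that a first class
formulation with finitely many fields and a regular, rotationally invariant
vacuum exists if and only if the bilinear form defining the Chern-Simons
action has signature zero.
\end{abstract}

\maketitle

In Chern-Simons (CS) theory \cite{djt} the two spatial components of the gauge
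field are conjugate to each other. In Dirac's treatment \cite{dir} this comes
from a set of second class primary constraints. The Batalin-Fradkin-Tyutin
(BFT) method \cite{bft} trades such constraints for first class ones in a
larger phase space, and it was applied to Abelian and non-Abelian CS theories
in \cite{ban,kp}. It was then observed \cite{kkp} that the new variables
bring in second class constraints of their own once the extended system is
written as a Lagrangian. The conversion has to be repeated indefinitely, as
for chiral bosons \cite{mwy}.

Kim and Yoon \cite{ky} cast the outcome in a covariant form, the symmetric CS
action, in which the gauge field is replaced by an infinite sum of vector
fields. Kim, Lee and Lee \cite{kll} quantized this action by the
Batalin-Vilkovisky (BV) method \cite{bv} and concluded that it is equivalent
to the ordinary one and is one-loop renormalizable. They pointed out that the
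infinite sum makes the action nonlocal in a sense, and they left open whether
finitely many auxiliary fields can suffice. Finite BFT embeddings were later
given by Monemzadeh and Shirzad \cite{ms}. These are Hamiltonian
constructions, with postulated brackets for the new variables, and they do not
provide a covariant Lagrangian. To our knowledge the Lagrangian problem has
remained open.

In this paper, we solve it. Let the CS action be defined by a real Lie algebra
$\mathfrak g$ of dimension $N$ and a nondegenerate invariant symmetric form
$\la X,X'\ra=\kappa_{ab}X^aX'^b$, which includes the level. If $\kappa_{ab}$ has
$N_+$ positive and $N_-$ negative eigenvalues, its signature is
$\sigma=N_+-N_-$. For a compact simple group $|\sigma|=N$. We obtain four
results.
(i) For every $\mathfrak g$ and $\kappa_{ab}$ there is a local covariant action
with $N+2$ auxiliary field components whose constraints are all first class,
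at every field configuration and for every spacelike slicing.
(ii) There is also a polynomial action, built from unconstrained vector
fields, with exactly $2|\sigma|$ second class constraints per point, and hence
none if $\sigma=0$.
(iii) Both actions reproduce the Green functions of ordinary CS theory to all
orders.
(iv) If $\sigma\neq0$, no first class formulation with finitely many fields
has a regular, rotationally invariant vacuum.
Two known ideas enter the constructions. Deriglazov and Kuznetsova \cite{dk}
converted second class constraints in other models by substitutions containing
time derivatives. The use of a pure gauge field to make a preferred direction
covariant is familiar from light-cone harmonics \cite{sok} and from the
Pasti-Sorokin-Tonin action \cite{pst}.

We begin with the gauge structure common to our two actions. We take
$g_{\mu\nu}={\rm diag}(+,-,-)$, $\epsilon^{012}=1$ and
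$\epsilon^{12}=\epsilon_{12}=1$. Space is a plane or a torus, surface terms are
dropped, and Lie algebra indices are moved with $\kappa_{ab}$. The ordinary
Lagrangian is
\begin{equation}
{\cal L}_{\rm CS}(A)=\frac12\epsilon^{\mu\nu\rho}
\Big\la A_\mu,\ \partial_\nu A_\rho+\frac13[A_\nu,A_\rho]\Big\ra .
\end{equation}
Let $Y^I$ be a finite set of auxiliary fields and $b_\mu[Y]$ a
$\mathfrak g$-valued local function of them. We put $\bar A_\mu=A_\mu+b_\mu[Y]$
and define
\begin{align}
{\cal L}&={\cal L}_{\rm CS}(\bar A)
-\frac12\epsilon^{\mu\nu\rho}\partial_\nu\la A_\mu,b_\rho\ra \nonumber\\
&={\cal L}_{\rm CS}(A)+\frac12\epsilon^{\mu\nu\rho}
\Big\la b_\mu,\ F_{\nu\rho}(A)+D_\nu b_\rho+\frac13[b_\nu,b_\rho]\Big\ra ,
\label{general}
\end{align}
where $D_\mu=\partial_\mu+[A_\mu,\ \cdot\ ]$ and
$F_{\mu\nu}(A)=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu]$. The action
$S=\int d^3x\,{\cal L}$ is invariant under
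\begin{equation}
\delta Y^I=\xi^I,\qquad \delta A_\mu=\bar D_\mu\varepsilon-\delta b_\mu ,
\label{gauge}
\end{equation}
with arbitrary $\xi^I(x)$ and $\varepsilon(x)$. Here $\bar D_\mu$ is built from
$\bar A_\mu$, and $\delta b_\mu$ is the variation induced by $\delta Y$. The map
$(A,Y)\to(\bar A,Y)$ is local and has a local inverse. In the new variables
(\ref{gauge}) consists of the usual gauge transformations of $\bar A$ and
independent shifts of $Y$. The gauge algebra is therefore closed and
irreducible, and the solutions modulo gauge transformations are those of CS
theory.

All this holds for any $b_\mu$, but the class of the constraints depends on
the choice. To analyze them we use the split form of (\ref{general}),
\begin{equation}
{\cal L}\simeq\frac12\epsilon^{ij}\la\bar A_j,\partial_0\bar A_i\ra
+\frac12\epsilon^{ij}\partial_0\la A_i,b_j\ra+\la\bar A_0,F_{12}(\bar A)\ra ,
\label{split}
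\end{equation}
where $\simeq$ denotes equality up to a spatial divergence.

Our first action uses a $\mathfrak g$-valued scalar $\theta$ and a nonzero
future-directed null vector $n^\mu$. The latter has two independent
components, and may be written as the square of a nonzero commuting Majorana
spinor. We choose
\begin{equation}
b_\mu=n_\mu\beta,\qquad \beta=n^\nu\partial_\nu\theta .
\end{equation}
Since $\epsilon^{\mu\nu\rho}n_\mu n_\rho=0$, the terms of (\ref{general}) with
$\partial\beta$ or with a commutator of $b$ drop out, and
\begin{equation}
{\cal L}_{\rm I}={\cal L}_{\rm CS}(A)+\frac12\epsilon^{\mu\nu\rho}n_\mu
\Big(\la\beta,F_{\nu\rho}(A)\ra+\partial_\nu n_\rho\,\la\beta,\beta\ra\Big).
\label{LI}
\end{equation}
This Lagrangian is manifestly Lorentz invariant and contains first derivatives
only.

To find its constraints, we parametrize the cone by $r>0$ and an angle
$\alpha$,
\begin{equation}
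n_0=r,\quad n_i=re_i,\qquad
e=(-\sin\alpha,\cos\alpha),\quad f=(\cos\alpha,\sin\alpha),
\end{equation}
so that $\epsilon^{ij}f_ie_j=1$, $\partial_\alpha f=e$ and
$\partial_\alpha e=-f$. After the point transformation $A_i=f_iQ+e_iR$,
$A_0=\Lambda+R$, we have
\begin{equation}
\bar A_i=f_iQ+e_iP,\qquad \bar A_0=\Lambda+P,\qquad
P\equiv R+r^2(\dot\theta-e_i\partial_i\theta).
\end{equation}
Using $\partial_0\bar A_i=f_i(\dot Q-\dot\alpha P)+e_i(\dot P+\dot\alpha Q)$ and
$\epsilon^{ij}\la A_i,b_j\ra=\la Q,P-R\ra$ in (\ref{split}), we get
\begin{equation}
{\cal L}_{\rm I}\simeq\la P,\dot Q\ra
-\frac{\dot\alpha}{2}\big(\la Q,Q\ra+\la P,P\ra\big)
+\la\Lambda+P,F_{12}(\bar A)\ra-\frac12\partial_0\la Q,R\ra .
\label{LIsplit}
\end{equation}
The last term is the time derivative of a function of the coordinates alone.
Omitting it is a canonical transformation, which does not affect the class of
any constraint. The momenta of $Q$ and $\theta$ are then
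\begin{equation}
p_Q=P,\qquad p_\theta=r^2(\dot Q-\dot\alpha P+U),
\label{momI}
\end{equation}
where $U$ is the functional derivative of
$\int d^2x\,\la\Lambda+P,F_{12}(\bar A)\ra$ with respect to $P$ and contains no
$\dot Q$. Because $r>0$, the first equation determines $\dot\theta$ and the
second determines $\dot Q$. The primary constraints thus come only from the
remaining momenta,
\begin{equation}
p_\Lambda\approx0,\quad p_R\approx0,\quad p_r\approx0,\quad
\chi\equiv p_\alpha+\frac12\big(\la Q,Q\ra+\la p_Q,p_Q\ra\big)\approx0 .
\label{primI}
\end{equation}
With ${\cal A}_i\equiv f_iQ+e_ip_Q$ and $G\equiv F_{12}({\cal A})$, the canonical
Hamiltonian is
\begin{equation}
H=\int d^2x\Big[\big\la p_\theta,\ r^{-2}(p_Q-R)+e_i\partial_i\theta\big\ra
-\la\Lambda+p_Q,G\ra\Big].
\label{HI}
\end{equation}
Preservation of $p_R$ and $p_\Lambda$ in time gives the secondary constraints
\begin{equation}
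p_\theta\approx0,\qquad G\approx0 .
\label{secI}
\end{equation}

The canonical Poisson brackets imply
\begin{equation}
\{{\cal A}^a_i(x),{\cal A}^b_j(y)\}=\epsilon_{ij}\kappa^{ab}\delta^2(x-y),
\label{AA}
\end{equation}
\begin{equation}
\{{\cal A}_i(x),\chi(y)\}
=(\partial_\alpha{\cal A}_i+f_ip_Q-e_iQ)\,\delta^2(x-y)=0 .
\label{Achi}
\end{equation}
For $G[\lambda]=\int d^2x\,\la\lambda,G\ra$, Eq.~(\ref{AA}) gives
$\{{\cal A}_i,G[\lambda]\}=-\partial_i\lambda-[{\cal A}_i,\lambda]$, and hence
\begin{equation}
\{G[\lambda],G[\lambda']\}=G\big[[\lambda,\lambda']\big].
\label{GG}
\end{equation}
Every other bracket among (\ref{primI}) and (\ref{secI}) is zero. Indeed, no
constraint depends on $\Lambda$, $R$, $r$ or $\theta$, while $\chi$ commutes with
itself and, by (\ref{Achi}), with $G$. The Hamiltonian (\ref{HI}) is a linear
combination of the constraints, so the Dirac algorithm stops here. We are left
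with $4N+2$ canonical pairs and $4N+2$ constraints per point, all of them
first class. In particular, the CS commutator (\ref{AA}) is an ordinary
Poisson bracket, and the components of $A_\mu$ commute.

The computation used only two properties of $n$. To see this, take more
generally $b_\mu=u_\mu v^\nu\partial_\nu\theta$ with $u_i=re_i\neq0$ and
$v^0\neq0$, and set $A_0=\Lambda+(u_0/r)R$. Then
$P=R+rv^\nu\partial_\nu\theta$ and $\bar A_0=\Lambda+(u_0/r)P$. The constraints
are unchanged, and only the coefficients of $p_\theta$ and $G$ in (\ref{HI})
are modified. For $u=v=n$ null, both conditions hold on every spacelike slice
of any Lorentzian metric, because a null vector is neither normal nor tangent
to such a slice. This proves (i). One may also treat $u_\mu$ and $v^\mu$ as
independent fields, which adds four vanishing momenta that commute with all
constraints. The action is then polynomial and generally covariant without a
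metric, and it is first class wherever $u_i\neq0$ and $v^0\neq0$.

The same substitution works in the presence of matter. Add any gauge invariant
Lagrangian ${\cal L}_m(\varphi,\bar D_\mu\varphi)$ whose Legendre transformation
in $\dot\varphi$ is invertible. The momenta $p_Q$, $p_\varphi$ and $p_\theta$
determine $\dot\theta$, $\dot\varphi$ and $\dot Q$ in turn, so (\ref{primI}) is
unchanged. The Gauss constraint $G$ acquires the matter charge density, and $H$
acquires a gauge invariant functional of ${\cal A}_i$, $\varphi$ and $p_\varphi$.
This functional commutes with all the constraints, which therefore remain
first class.

Our second action contains unconstrained vector fields only. As a vector
space, $\mathfrak g=\mathfrak l\oplus\mathfrak l'\oplus\mathfrak w$, where
$\mathfrak l$ and $\mathfrak l'$ are isotropic subspaces of dimension
$\min(N_+,N_-)$ that are dual to each other, and $\mathfrak w$ is their
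orthogonal complement, of dimension $|\sigma|$. None of them has to be a
subalgebra. We introduce an $\mathfrak l$-valued vector field $C_\mu$ and choose
$b^\mu=\epsilon^{\mu\nu\rho}\partial_\nu C_\rho$. Isotropy gives
$\la b_\mu,\partial_\nu b_\rho\ra=0$, so second derivatives are again absent:
\begin{equation}
{\cal L}_{\rm II}={\cal L}_{\rm CS}(A)+\frac12\epsilon^{\mu\nu\rho}
\Big\la b_\mu,\ F_{\nu\rho}(A)+[A_\nu,b_\rho]+\frac13[b_\nu,b_\rho]\Big\ra .
\label{LII}
\end{equation}
Write $A_i=B_i+a_i+w_i$ according to the three subspaces. With
$b_0=\epsilon^{ij}\partial_iC_j$ and $b_i=\epsilon_{ij}(\dot C_j-\partial_jC_0)$,
Eq.~(\ref{split}) becomes
\begin{equation}
{\cal L}_{\rm II}\simeq\epsilon^{ij}\la B_j+b_j,\dot a_i\ra
+\frac12\epsilon^{ij}\la w_j,\dot w_i\ra+\la\bar A_0,F_{12}(\bar A)\ra
+\frac12\epsilon^{ij}\partial_0\la a_j,B_i\ra ,
\end{equation}
and the last term can be omitted as before. The momentum
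$p_a^i=\epsilon^{ij}B_j-\dot C_i+\partial_iC_0$ determines $\dot C_i$. The
momentum $p_C^i$ equals $-\dot a_i$ plus terms free of $\dot a$, so it
determines $\dot a_i$. The primary constraints are therefore
\begin{equation}
p_A^0\approx0,\quad p_C^0\approx0,\quad p_B^i\approx0,\quad
\Omega^i\equiv p_w^i-\frac12\epsilon^{ij}w_j\approx0 .
\end{equation}
This time we define
\begin{equation}
{\cal A}_i\equiv a_i+\frac12w_i-\epsilon_{ij}(p_a^j+p_w^j).
\end{equation}
It equals $\bar A_i$ when $\Omega^i=0$, it satisfies (\ref{AA}), and it commutes
with all the primary constraints. With $G=F_{12}({\cal A})$, the Hamiltonian can
be taken to be
\begin{equation}
H=\int d^2x\Big[\big\la p_C^i,\ \epsilon^{ij}B_j-p_a^i+\partial_iC_0\big\ra
-\big\la A_0+\epsilon^{ij}\partial_iC_j,\ G\big\ra\Big].
\end{equation}
Preservation of $p_B^i$ and $p_A^0$ gives $p_C^i\approx0$ and $G\approx0$, and $H$
is a linear combination of these. The only nonzero brackets among the
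constraints are (\ref{GG}) and
\begin{equation}
\{\Omega^i_a(x),\Omega^j_b(y)\}=-\epsilon^{ij}\kappa_{ab}\,\delta^2(x-y),
\end{equation}
with $\kappa_{ab}$ restricted to $\mathfrak w$, where it is nondegenerate. Hence
no further constraints arise, and the second class ones are exactly the
$2|\sigma|$ components of $\Omega^i$. This proves (ii). The fully first class
case $\sigma=0$ includes BF theory, three-dimensional gravity, and products of
two copies of a group at opposite levels.

Next we quantize the two actions together in the BV formalism. We introduce
ghosts $c$ and $\eta^I$ for the parameters $\varepsilon$ and $\xi^I$, and define
the BRST transformation as the right derivation
\begin{equation}
\delta_BA_\mu=\bar D_\mu c-\delta_Bb_\mu,\qquad \delta_BY^I=\eta^I,\qquad
\delta_Bc=\frac12[c,c],\qquad \delta_B\eta^I=0 .
\end{equation}
It acts on $\bar A_\mu$ in the usual way, $\delta_B\bar A_\mu=\bar D_\mu c$.
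Thus $\delta_BS=0$, and $\delta_B^2=0$ off shell. These two facts are equivalent
to the master equation $(S_{\rm Min},S_{\rm Min})=0$ for
\begin{equation}
S_{\rm Min}=S+\int d^3x\Big[\la A^{*\mu},\bar D_\mu c-\delta_Bb_\mu\ra
+Y^*_I\eta^I+\frac12\la c^*,[c,c]\ra\Big].
\end{equation}
The change of variables $(A,Y)\to(\bar A,Y)$ lifts to a local canonical
transformation of fields and antifields. It takes $S_{\rm Min}$ into the
minimal solution of ordinary CS theory plus the trivial term
$\int d^3x\,Y^*_I\eta^I$, so the solution is proper.

To fix the gauge, we add the trivial pairs $\delta_B\bar c=\pi$ and
$\delta_B\bar\eta_I=\pi_I$ and take the gauge-fixing fermion
\begin{equation}
\Psi=\int d^3x\big[\la\bar c,\partial^\mu\bar A_\mu\ra+\bar\eta_Iy^I\big],
\qquad y^I\equiv Y^I-Y_0^I .
\end{equation}
Here $Y_0$ stands for $\theta=0$ and a constant null vector in the case of
(\ref{LI}), and for $C_\mu=0$ in the case of (\ref{LII}). Eliminating the
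antifields gives
\begin{align}
S_\Psi&=S_{\rm L}[\bar A,c,\bar c,\pi]
+\int d^3x\,(\pi_Iy^I+\bar\eta_I\eta^I),\label{gf}\\
S_{\rm L}[A,c,\bar c,\pi]&\equiv\int d^3x\big[{\cal L}_{\rm CS}(A)
+\la\pi,\partial^\mu A_\mu\ra+\la\bar c,\partial^\mu D_\mu c\ra\big],
\end{align}
where $S_{\rm L}$ is the ordinary CS action in the Landau gauge.

Renormalization can now be treated to all orders. Since $b_\mu[Y_0]=0$, every
term of $S_{\rm L}[\bar A,\ldots]-S_{\rm L}[A,\ldots]$ contains a factor of $y$
or of its derivatives. We regard all these terms, including the bilinear ones,
as vertices. The only propagator involving $y^I$ joins it to $\pi_I$, and
$\pi_I$ occurs in no vertex. In a Green function of $\bar A$, $c$, $\bar c$ and
$\pi$, a $y$ leg therefore has nothing to contract with, whether it comes from
a vertex or from an external $\bar A$. The ghosts $\eta$ and $\bar\eta$ have no
vertices at all. Consequently
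\begin{equation}
\big\la{\cal O}(\bar A,c,\bar c,\pi)\big\ra_{S_\Psi}
=\big\la{\cal O}(A,c,\bar c,\pi)\big\ra_{S_{\rm L}}
\label{equal}
\end{equation}
diagram by diagram, for any product ${\cal O}$ of these fields, including the
expansion of a Wilson loop. The constant null vector in $Y_0$ appears in none
of the diagrams. Any regularization and subtraction scheme for $S_{\rm L}$
carries over, with $A$ replaced by $\bar A$ in the counterterms. This proves
(iii). For a compact simple group, the Landau gauge theory is known to have
vanishing $\beta$-function and anomalous dimensions to all orders
\cite{fin}. By (\ref{equal}), the same is true of these Green functions in the
first class theory (\ref{LI}).

It remains to explain why a null vector is needed in (\ref{LI}), and why
(\ref{LII}) cannot be improved. Consider any smooth, translation invariant
Lagrangian ${\cal L}(\phi,\partial\phi)$ for finitely many real commuting
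fields, subject to the following assumptions.
\begin{itemize}
\item[(a)] Spatial rotations act on the field components without derivatives
and leave ${\cal L}$ invariant up to a divergence.
\item[(b)] There is a constant, rotationally invariant solution $\phi_0$. It is
regular, meaning that the Hessian
$\partial^2{\cal L}/\partial\dot\phi\,\partial\dot\phi$ has constant rank for
$(\phi,\partial\phi)$ near $(\phi_0,0)$.
\item[(c)] The spatially constant modes of the theory linearized about $\phi_0$
have the same reduced phase space, as a symplectic space with an action of the
rotations, as those of CS theory linearized about $A=0$.
\end{itemize}
We shall show that {\it these constant modes are subject to at least
$2|\sigma|$ second class constraints, and that the constraints of ${\cal L}$ can
all be first class only if $\sigma=0$.}

Assumption (c) is a weak form of equivalence to CS theory. On a torus the
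constant modes are the linearized holonomies, which are the only physical
degrees of freedom. The assumption holds for every action
${\cal L}_{\rm CS}(\bar A[\phi])$ in which $\bar A[\phi]$ is local and covariant,
vanishes at $\phi_0$, and has a linearization with a local right inverse. The
reason is that the reduced phase space is the space of solutions modulo the
null directions of its conserved two-form. Such a substitution maps the
linearized solutions onto those of CS theory and pulls back this form. Adding
or eliminating algebraically determined fields does not affect (c) either.

The proof uses the invariance of a signature under isotropic reduction, a
standard tool in the theory of quadratic forms \cite{mh}. Let $(E,\omega)$ be a
finite-dimensional symplectic vector space on which the rotations act linearly
and symplectically, with generator $X$. We denote by $\tau(E)$ the signature of
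the quadratic form
\begin{equation}
J(z)=\omega(z,Xz),
\end{equation}
which is proportional to the angular momentum. It is additive under direct
sums of invariant, $\omega$-orthogonal subspaces.

Moreover, $\tau(E)=0$ whenever $E$ has an invariant Lagrangian subspace $K$.
Indeed, the rotation group is compact, so $E=\ker X\oplus{\rm im}\,X$, and the
two summands are symplectic and $\omega$-orthogonal. The form $J$ is zero on
the first and nondegenerate on the second. Being invariant, $K$ is the sum of
its intersections with the two summands. Both intersections are isotropic, so
each has half the dimension of its summand. Since $XK\subset K$, the form $J$
vanishes on $K\cap{\rm im}\,X$. A nondegenerate quadratic form that vanishes on
a subspace of half the dimension has signature zero.

Now let $L_0(q,\dot q)$, with $q\in\mathbb R^M$, be the quadratic Lagrangian of
the constant modes. Averaging over the rotations changes $L_0$ only by the time
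derivative of a function of $q$, so we may take $L_0$ to be strictly invariant.
The rotations then act on the phase space $V=T^*\mathbb R^M$ by point
transformations. They preserve the Lagrangian subspace $q=0$, and so
\begin{equation}
\tau(V)=0 .
\label{tauV}
\end{equation}
Let $\Sigma\subset V$ be the final constraint surface. It is the linear space of
initial data of solutions, and is therefore invariant. Let $\Sigma^\perp$ be its
$\omega$-orthogonal, put $K=\Sigma\cap\Sigma^\perp$, and choose invariant
complements,
\begin{equation}
\Sigma=K\oplus E_{\rm ph},\qquad \Sigma^\perp=K\oplus E_2 .
\end{equation}
The spaces $E_{\rm ph}$ and $E_2$ are symplectic and mutually orthogonal, and
$E_{\rm ph}$ is isomorphic to the reduced phase space. Through $\omega$, the
linear constraints correspond to the vectors of $\Sigma^\perp$, and their Poisson
brackets to the restriction of $\omega$. Thus $\dim E_2$ is the number of second
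class constraints. The space $E_1=(E_{\rm ph}\oplus E_2)^\perp$ has dimension
$2\dim K$ and contains $K$ as an invariant Lagrangian subspace, so
$\tau(E_1)=0$. From $V=E_{\rm ph}\oplus E_2\oplus E_1$ and (\ref{tauV}) we obtain
$\tau(E_2)=-\tau(E_{\rm ph})$.

By (c), $E_{\rm ph}$ is the space of constant pairs $z=(A_1,A_2)$, with
\begin{equation}
\omega(z,z')=\la A_1,A_2'\ra-\la A_2,A_1'\ra,\qquad Xz=(-A_2,A_1).
\end{equation}
Hence $J=\la A_1,A_1\ra+\la A_2,A_2\ra$ and $\tau(E_{\rm ph})=2\sigma$. It follows
that
\begin{equation}
\dim E_2\ \geq\ |\tau(E_2)|=2|\sigma| ,
\label{bound}
\end{equation}
which is the first assertion.

For the second assertion we must pass from the interacting theory to $L_0$. By
the rank condition in (b), near the vacuum there are smooth, independent
primary constraints $\chi_m(\phi,\partial_i\phi,p)$ and a Hamiltonian density
${\cal H}$ with the following property \cite{ht}. The Lagrangian ${\cal L}$ is
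recovered from $p\cdot\dot\phi-{\cal H}-\lambda^m\chi_m$ by solving the algebraic
equations for $p$ and $\lambda$. After adding constant multiples of $\chi_m$ to
${\cal H}$, we may assume that $\lambda=0$ in the vacuum. The vacuum is then a
stationary point of $H=\int d^2x\,{\cal H}$. Eliminating algebraic variables
commutes with expanding to second order. The linear parts of $\chi_m$ and the
quadratic part of $H$ are therefore the primary constraints and a Hamiltonian
of the linearized theory.

Suppose that all constraints of ${\cal L}$ are first class. The multipliers then
drop out of the consistency conditions, and the Dirac algorithm generates
\begin{equation}
\chi_m^{(0)}=\chi_m,\qquad \chi_m^{(k+1)}=\{\chi_m^{(k)},H\}.
\label{chain}
\end{equation}
All the brackets $\{\chi_m^{(k)}(x),\chi_{m'}^{(l)}(y)\}$ vanish on the constraint
surface, and in particular in the vacuum, where they equal the brackets of the
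linear parts. Since $H$ has no linear term, these linear parts obey the
recursion (\ref{chain}) with the quadratic Hamiltonian. They are differential
operators with constant coefficients acting on the fluctuations. Both the
recursion and the vanishing of the brackets are thus polynomial identities in
the spatial momentum, and they remain true when it is set to zero. There they
state that the Dirac algorithm for $L_0$ produces only commuting constraints.
Thus $E_2=0$, and (\ref{bound}) gives $\sigma=0$. This proves (iv).

The Lagrangian (\ref{LII}) satisfies (a)--(c) with $\phi_0=0$, and its constant
modes have exactly $2|\sigma|$ second class constraints. The bound
(\ref{bound}) is therefore sharp for every $\mathfrak g$ and $\kappa_{ab}$, and the
condition $\sigma=0$ is sufficient as well as necessary.

A few comments are in order. For a compact simple group, (\ref{bound}) says that
finitely many fields with a regular invariant vacuum cannot remove even one of
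the $2N$ second class constraints of the constant modes. This explains why the
iteration of \cite{kkp,ky} never terminates, and it shows that no other choice
of fields satisfying (a)--(c) would do better. The infinite tower escapes
because $\tau(V)$ becomes a difference of two infinite numbers. The action
(\ref{LI}) escapes because no nonzero null vector is rotationally invariant.
Its vacuum is invariant only up to a gauge transformation (\ref{gauge}). The
version with independent $u_\mu$ and $v^\mu$ does have an invariant solution at
$u=v=0$, but the rank of its Hessian drops there. So neither the invariance nor
the regularity in (b) can be omitted. Finally, (\ref{LI}) requires a nowhere
vanishing null field. Such a field exists when space is a plane or a torus, but
not when it is a closed surface of nonzero Euler characteristic. We do not
treat that case, nor do we claim that $N+2$ auxiliary components is the minimum.

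In summary, the infinite tower of the symmetric CS theory can be replaced by
one Lie algebra-valued scalar and one null vector. The resulting action is
local and Lorentz covariant, has only first class constraints with or without
regular matter couplings, and in the pure CS case agrees with the ordinary
theory to all orders in perturbation theory. A finite first class formulation
with a regular, rotationally invariant vacuum exists precisely when the CS form
has signature zero, and it is then given by the polynomial action (\ref{LII}).

\end{document}
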